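\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof of the classification of $2$-paired CIS circulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is CIS if every maximal clique meets every maximal stable set.
Boros, Gurvich and Milani\v c proved that a connected and co-connected
$2$-paired circulant $C(n;a_1,b_1;a_2,b_2)$ is CIS if and only if
$\gcd(a_1b_1,a_2b_2)=1$. We give a short direct proof. It computes no
clique or stable set sizes, uses no graph products, and relies only on the
Chinese remainder theorem.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and ``maximal'' refers to inclusion. A graph
is \emph{CIS} if every maximal clique meets every maximal stable set. It is
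\emph{co-connected} if its complement is connected.

Let $n,a_1,b_1,a_2,b_2$ be positive integers such that $m_1=a_1b_1$ and
$m_2=a_2b_2$ divide $n$. The \emph{$2$-paired circulant}
$C(n;a_1,b_1;a_2,b_2)$ has vertex set $\ZZ_n$. Vertices $x,y$ are adjacent
when, for at least one $i\in\{1,2\}$,
\[
x\equiv y \pmod{a_i}\qquad\text{and}\qquad x\not\equiv y\pmod{m_i}.
\]
The central classification theorem of \cite{BGM} is the following. (We use
the numbering of the 2013 preprint.)

\begin{theorem}[Boros, Gurvich, Milani\v c {\cite[Theorem 4]{BGM}}]\label{main}
Let $G=C(n;a_1,b_1;a_2,b_2)$ be connected and co-connected. Then $G$ is CIS
if and only if $\gcd(a_1b_1,a_2b_2)=1$.
\end{theorem}

\paragraph{Previous work.}
The only earlier proof of Theorem~\ref{main} that I know is the original
one. It has the following steps.
\begin{enumerate}
\item A numerical criterion: a circulant of order $n$ is CIS if and only if
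$|C||S|=n$ for all maximal cliques $C$ and maximal stable sets $S$
\cite[Theorem 1]{BGM}.
\item A reduction to $n=\operatorname{lcm}(m_1,m_2)$ by lexicographic
products.
\item A computation of the sizes of maximal cliques, by a three-digit
mixed-radix expansion of the vertices \cite[Proposition 4.2]{BGM}.
\item A computation of the sizes of maximal stable sets in the coprime case,
by an augmentation argument with seven claims \cite[Proposition 4.6]{BGM}.
\item A construction of a maximal stable set that is too small, in the
non-coprime case left open by step 3 \cite[Proposition 4.7]{BGM}.
\end{enumerate}
Dobson, Hujdurovi\'c, Milani\v c and Verret \cite[Theorem 3.1]{DHMV}
shortened step 1 and extended it to vertex-transitive graphs. Further
extensions of that step are due to Hujdurovi\'c \cite{H} and to Gurvich and
Naumova \cite{GN}. Earl, Vander Meulen and Van Tuyl \cite[Section 5]{EVV}
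gave a more direct proof that $1$-paired circulants (the case $b_2=1$) are
CIS. These results do not replace steps 2--5.

\paragraph{What is new.}
The contribution is a proof of Theorem~\ref{main} that needs none of the
five steps. For sufficiency, we locate a common vertex of a given maximal
clique and a given maximal stable set. For necessity, we test a maximal
clique against the stable sets $\{1,\dots,a_2\}$ and $\{m_1,a_2\}$, and
each test yields a divisibility relation.

Section~\ref{sec:proof} contains the entire proof.
Section~\ref{sec:more} is supplementary. It shows that the same argument
classifies all $2$-paired CIS circulants, connected or not, and for
completeness it proves the numerical criterion.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $G=C(n;a_1,b_1;a_2,b_2)$ and $g=\gcd(m_1,m_2)$. All moduli below divide
$n$, so congruences between vertices are well defined.

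Call the residue classes modulo $a_1$ \emph{rows} and those modulo $a_2$
\emph{columns}. Each row splits into classes modulo $m_1$, and each column
into classes modulo $m_2$; call these its \emph{blocks}. Then
\begin{center}
\emph{two vertices are adjacent exactly when they lie in different blocks\\
of the same row or in different blocks of the same column.}
\end{center}
We use three facts.
\begin{itemize}
\item[(F1)] If $x,y$ lie in a stable set and $x\equiv y\pmod{a_i}$, then
$x\equiv y\pmod{m_i}$.
\item[(F2)] If $x,y$ lie in a clique and $x\equiv y\pmod{m_1}$, then
$x\equiv y\pmod{a_2}$.
\item[(F3)] Every clique lies in one row or in one column.
\end{itemize}
The first two are immediate from the definition. For (F3), suppose that a
clique has vertices $x,y$ in different rows. They must share a column. Any
other vertex of the clique is in a different row from at least one of
$x,y$, so it lies in that column too.

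\begin{proposition}\label{suff}
If $g=1$, then $G$ is CIS.
\end{proposition}

\begin{proof}
Let $S$ be a maximal stable set. By (F1), it meets at most one block of
each row and of each column. In each row and each column \emph{select} one
block, taking the block that $S$ meets if there is one. The vertices whose
row block and column block are both selected form a stable set containing
$S$. By maximality, this set is $S$.

Let $C$ be a maximal clique. By (F3) and symmetry, assume that $C$ lies in
a row, and let $P$ be the selected block of that row. Every vertex of $P$
is adjacent to all of $C\setminus P$, so $C\cap P\neq\emptyset$ by
maximality. By (F2), $C\cap P$ lies in one column. Let $Q$ be the selected
block of that column.

By the Chinese remainder theorem there is a vertex $w\in P\cap Q$. It is
adjacent to all of $C\setminus P$ through its row, and to all of
$(C\cap P)\setminus Q$ through its column. Since $C$ is maximal, $w$ is not
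adjacent to all of $C$. Hence $C$ meets $P\cap Q\subseteq S$.
\end{proof}

\begin{proposition}\label{nec}
Suppose that $b_1,b_2>1$ and that neither of $a_1,a_2$ divides the other.
If $G$ is CIS, then $g$ divides both $a_1$ and $a_2$.
\end{proposition}

\begin{proof}
The vertices $0$ and $a_1$ are adjacent and lie in different columns. Fix a
maximal clique $C$ containing both. By (F3), $C$ lies in the row of $0$.
Every stable set $T$ extends to a maximal stable set, which meets $C$. So
for every stable set $T$ there is a vertex $z$ with
\[
z\in C,\qquad z\equiv 0\pmod{a_1},\qquad T\cup\{z\}\text{ stable}.
\]
We apply this twice.

\medskip\noindent
\textbf{(A)} \emph{If $a_1>a_2$, then $a_1\nmid m_2$.}

The vertices of $T=\{1,\dots,a_2\}$ lie in distinct rows and distinct
columns, so $T$ is stable. Some $j\in T$ satisfies $z\equiv j\pmod{a_2}$,
and then $z\equiv j\pmod{m_2}$ by (F1). But $z\not\equiv j\pmod{a_1}$,
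because $0<j<a_1$. Hence $a_1\nmid m_2$.

\medskip\noindent
\textbf{(B)} \emph{If $a_2\nmid m_1$, then $g\mid a_2$.}

The vertices $m_1$ and $a_2$ lie in different rows, as $a_1\nmid a_2$, and
in different columns, as $a_2\nmid m_1$. So $T=\{m_1,a_2\}$ is stable.
Starting from $z\equiv0\pmod{a_1}$, we obtain in turn
\begin{align*}
z&\equiv 0\pmod{m_1} &&\text{by (F1) for $z$ and $m_1$},\\
z&\equiv 0\pmod{a_2} &&\text{by (F2) for $z$ and $0$},\\
z&\equiv a_2\pmod{m_2} &&\text{by (F1) for $z$ and $a_2$}.
\end{align*}
Reducing the first and third congruences modulo $g$ gives $g\mid a_2$.

\medskip
The hypotheses are symmetric, so (A) and (B) also hold with the indices
exchanged, and we may assume $a_1>a_2$. By (A), $a_1\nmid m_2$. By (B) with
the indices exchanged, $g\mid a_1$. Now $a_2\nmid m_1$, since otherwise
$a_2\mid g\mid a_1$. By (B), $g\mid a_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
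Sufficiency is Proposition~\ref{suff}. For necessity, let $G$ be connected,
co-connected and CIS. If $n=1$ then $g=1$, so let $n>1$.

Adjacent vertices are congruent modulo $\gcd(a_1,a_2)$, so connectivity
gives $\gcd(a_1,a_2)=1$. We cannot have $a_i=1<b_i$: all vertices in
different classes modulo $b_i$ would then be adjacent, and the complement
would be disconnected. If $b_2=1$, the columns contribute no edges, and
connectivity forces $a_1=1<b_1$, which we just excluded. So $b_2>1$, and
likewise $b_1>1$. Therefore $a_1,a_2>1$, and as they are coprime, neither
divides the other. Proposition~\ref{nec} now gives
$g\mid\gcd(a_1,a_2)=1$.
\end{proof}

\section{Supplements}\label{sec:more}

\subsection{Dropping the connectivity hypotheses}

In \cite{BGM}, the $2$-paired circulants that are disconnected or not
co-connected are handled by lexicographic decompositions. The next
statement is a closed form of what Theorems 2--4 of \cite{BGM} give for at
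most two pairs. Our argument proves it without any decomposition.

\begin{theorem}\label{all}
The graph $C(n;a_1,b_1;a_2,b_2)$ is CIS if and only if at least one of the
following holds:
\begin{itemize}
\item[\rm(i)] $\gcd(a_1b_1,a_2b_2)=\gcd(a_1,a_2)$;
\item[\rm(ii)] one of $a_1,a_2$ divides the other;
\item[\rm(iii)] $b_1=1$ or $b_2=1$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\gcd(a_1,a_2)$ always divides $g$, necessity is
Proposition~\ref{nec}. For sufficiency, the proof of
Proposition~\ref{suff} used $g=1$ only to show $P\cap Q\neq\emptyset$. Keep
its notation and fix $c\in C\cap P$.

(i) Take $q\in Q$. Then $c\equiv q\pmod{a_2}$, so $c\equiv q\pmod g$. By
B\'ezout's identity there are integers $u,v$ with $c+um_1=q+vm_2$. This
vertex lies in $P\cap Q$.

(ii) Say $a_1\mid a_2$. Each column lies in a row, so by (F3) every clique
lies in a row, as that proof assumed. If $c\in S$, we are done. Otherwise
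$c$ has a neighbor $s\in S$, necessarily in the row of $c$. As $P$ is
selected, $s\in P$. By (F2), $s$ is also in the column of $c$, so $s\in Q$.
Thus $P\cap Q\neq\emptyset$.

(iii) Say $b_2=1$. Replacing $a_2$ by $n$ does not change the graph, and
then (ii) applies.
\end{proof}

\subsection{The numerical criterion}

A \emph{circulant} is a graph on $\ZZ_n$ for which every translation is an
automorphism. Write $\alpha$ and $\omega$ for its stability and clique
numbers. The following result was not used above. Its proof is the counting
argument of \cite{DHMV} restricted to translations, and I claim no new idea
in it.

\begin{theorem}[{\cite[Theorem 1]{BGM}}]\label{num}
A circulant of order $n$ is CIS if and only if all maximal stable sets have
size $\alpha$, all maximal cliques have size $\omega$, and
$\alpha\omega=n$.
\end{theorem}

\begin{proof}
Let $C$ be a maximal clique and $S$ a maximal stable set. Counting pairs
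$(c,s)\in C\times S$ by their difference $t=c-s$ gives
\[
|C|\,|S|=\sum_{t\in\ZZ_n}|C\cap(S+t)|.
\]
Each $S+t$ is a maximal stable set, so each of the $n$ terms is $0$ or $1$.
Hence the graph is CIS if and only if $|C||S|=n$ for all such $C$ and $S$.
Fixing one of $C,S$ and varying the other shows that this is the stated
condition.
\end{proof}

The sizes found in \cite{BGM} for the coprime case now follow at once. If
$g=1$, the first paragraph of the proof of Proposition~\ref{suff} shows that
every maximal stable set is a union of $a_1a_2$ classes modulo $m_1m_2$,
one for each pair of a selected row block and a selected column block. Its
size is therefore $n/(b_1b_2)$. By Theorem~\ref{num}, every maximal clique
has size $b_1b_2$.

\subsection*{Sources of the ideas}

Fact (F3), reproved above, is Proposition 4.1 of \cite{BGM}. That paper also
uses coprimality to solve a pair of congruences, inside its augmentation
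argument. Testing a clique against a stable set that might dominate it is a
standard method; see \cite[Lemma 2.1]{H}. Test (A) adapts the familiar
reason that a non-square rook's graph is not CIS (compare
\cite[Section 2]{DHMV}). Test (B) amounts to applying, to the path
$m_1,a_1,0,a_2$, the observation that every induced four-vertex path in a
CIS graph extends to a bull. The appendix of \cite{BGM} tentatively credits
that observation to Berge. Finally, for $g=1$ and $n=m_1m_2$, the graph $G$
is the orthogonality graph of a two-party Bell scenario. Our treatment of
cliques, first by row and then by column, parallels the analysis of that
setting by Fritz et al.\ \cite{F}.

\end{document}
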